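\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\S{\mathcal{S}}
\newcommand\M{\mathfrak{M}}
\newcommand\NN{\mathfrak{N}}
\newcommand\U{\mathcal{U}}
\newcommand\ii{\mathrm{i}}
\newcommand\bk{\bar\kappa}
\newcommand\cL{\mathrm{L}}
\newcommand\cD{\mathrm{D}}

\begin{document}

\title{Carleman's problem for Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when one Gelfand-Shilov space is contained in another, in any dimension and in both the Beurling and the Roumieu case. The spaces are defined by arbitrary bounds $M_{\alpha,\beta}$ on the $L^2$-norms of $x^\alpha f^{(\beta)}$. No isotropy, product structure, log-convexity, growth condition, or non-triviality is assumed. For derivation closed bounds the result holds for every $L^p$-norm. The answer is a regularization of the array $(M_{\alpha,\beta})$ by means of discrete paths in phase space. It rests on a description, up to geometric factors, of all arrays $(\|x^\alpha f^{(\beta)}\|_{L^2})$ that come from a Schwartz function. In particular, a Gelfand-Shilov space of this general kind is non-trivial if and only if it contains a non-zero tensor product.
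\end{abstract}

\maketitle

\section{Introduction}

Carleman \cite{Carleman} asked when two classes of smooth functions, each defined by bounds on the successive derivatives, coincide. In one variable this was settled by Kolmogorov, Gorny, Cartan, and Mandelbrojt (see \cite{CM,Mandelbrojt}). The answer is a \emph{regularization}: one replaces the defining sequence by its largest minorant of an explicit type, and inclusions can then be read off from the sequences.

Our aim is to give an answer of the same kind for the spaces of type $\S$ of Gelfand and Shilov \cite[Chapter IV]{GS}, in their most general form. Let $M=(M_{\alpha,\beta})_{\alpha,\beta\in\N^n}$ be any array of positive numbers and let $p\in[1,\infty]$. We write $\S_{\{M\},p}$ for the space of all $f\in C^\infty(\R^n)$ such that, for some $C,h>0$,
\[
\|x^\alpha f^{(\beta)}\|_{L^p}\le Ch^{|\alpha|+|\beta|}M_{\alpha,\beta},\qquad \alpha,\beta\in\N^n .
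\]
These bounds interact through the uncertainty principle. They may improve one another, even to the point of forcing $f=0$. The inclusion problem therefore contains the non-triviality problem of Gelfand and Shilov.

Inclusions have been characterized by Boiti, Jornet, Oliaro, and Schindl \cite{BJOS1,BJOS2} for arrays $M_{\alpha+\beta}$, and by Debrouwere, Neyt, and Vindas \cite{DNV} for arrays $A_\alpha M_\beta$ and more general decay weights. These works assume log-convexity and structural conditions such as $M_\alpha M_\beta\le CH^{|\alpha+\beta|}M_{\alpha+\beta}$, under which no regularization is needed, and \cite{DNV} takes non-triviality as a hypothesis. Non-triviality was studied in \cite{Babenko,DV,Hirschman,KM}. Neyt \cite{Neyt} recently characterized it for isotropic arrays $A_{|\alpha|}M_{|\beta|}$ under regularity assumptions on the two sequences. A closer comparison is made in Remark \ref{r:comparison}.

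The regularization is built from the following objects. A \emph{Heisenberg path} is a sequence $\gamma=(X_k,\Xi_k)_{k\in\N}$ in $(0,\infty)^n\times(0,\infty)^n$, increasing in each coordinate, such that
\begin{equation}\label{eq:path}
X_{0,i}\,\Xi_{0,i}\ge1,\qquad (X_{k+1,i}-X_{k,i})(\Xi_{k+1,i}-\Xi_{k,i})\ge 2^k
\end{equation}
for all $k\in\N$ and $1\le i\le n$. It defines the array
\begin{equation}\label{eq:gamma}
\gamma_{\alpha,\beta}=\sup_{k\in\N}X_k^\alpha\,\Xi_k^\beta\, e^{-2^k}\in(0,\infty].
\end{equation}
We let $M^\flat$ be the upper envelope of all arrays $c\gamma\le M$, with $c>0$ and $\gamma$ a Heisenberg path; if there is none, $M^\flat=0$. This should be compared with the log-convex minorant, which is the upper envelope of the arrays $cX^\alpha\Xi^\beta\le M_{\alpha,\beta}$ coming from single points $(X,\Xi)$.

Here are two special cases of our results. We abbreviate $\kappa=(\alpha,\beta)\in\N^{2n}$, and $M\preceq N$ means that $M_\kappa\le H^{1+|\kappa|}N_\kappa$ for some $H>0$. The array $M$ is \emph{derivation closed} if $(M_{\kappa+e_j})_\kappa\preceq M$ for $1\le j\le 2n$.

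\begin{theorem}\label{t:intro1}
Let $M$ and $N$ be arbitrary arrays of positive numbers. Suppose that $p=2$, or that $p\in[1,\infty]$ and $M$ is derivation closed. Then the following are equivalent:
\begin{itemize}
\item[(i)] $(h^{|\kappa|}M_\kappa)^\flat\preceq N$ for every $h>0$.
\item[(ii)] $\S_{\{M\},p}\subseteq\S_{\{N\},p}$ as sets.
\item[(iii)] $\S_{\{M\},p}\subseteq\S_{\{N\},p}$ continuously.
\end{itemize}
Moreover, $\S_{\{M\},p}\ne\{0\}$ if and only if $\gamma\preceq M$ for some Heisenberg path $\gamma$.
\end{theorem}

For spaces of Gevrey type the regularization can be computed in closed form. Given a compact convex polytope $P\subseteq(0,\infty)^{n}\times(0,\infty)^n$, put
\[
M^P_{\alpha,\beta}=\max_{(s,r)\in P}\prod_{i=1}^n\alpha_i!^{s_i}\beta_i!^{r_i},\qquad \S_P=\S_{\{M^P\},\infty}.
\]
When $P$ is a single point, $\S_P$ is the classical space $\S^r_s$. Let $\U$ be the set of all $(s,r)$ with $s_i+r_i\ge1$ for $1\le i\le n$.

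\begin{theorem}\label{t:intro2}
Let $P$ and $Q$ be two such polytopes. Then $\S_P\ne\{0\}$ if and only if $P\cap\U\ne\emptyset$. Furthermore, $\S_P\subseteq\S_Q$ if and only if every point of $P\cap\U$ is coordinatewise at most some point of $Q$.
\end{theorem}

The main step is Theorem \ref{t:extract}, which finds a Heisenberg path underneath the norms $\|x^\alpha f^{(\beta)}\|_{L^2}$ of any non-zero Schwartz function, touching them at a prescribed index. Heisenberg paths form a convex set in logarithmic coordinates. By duality it is enough to prove a family of multiplicative uncertainty inequalities, and we obtain these by restricting the Mellin transform of $f$ to suitable analytic discs. On such a disc the variables separate, which is why the method works in every dimension.

Several tools are borrowed. We normalize the Mellin transform as in Tate's thesis \cite{Tate}; for its use in uncertainty principles see \cite{Hedenmalm}. Our estimate for conjugate functions is close to the work of Davis \cite{Davis} on rearrangements. Constructing test functions as infinite products is classical, and is also the method of \cite{Neyt}.

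Section \ref{s:prel} introduces the spaces and their regularization. The general results, which cover the Beurling case, systems of arrays, and more general norms, are stated in Section \ref{s:main} and proved in Section \ref{s:proofs}.

\section{Preliminaries}\label{s:prel}

For $\kappa=(\alpha,\beta)\in\N^{2n}$ we set $D^\kappa f=x^\alpha f^{(\beta)}$. As in \cite{DNV}, the brackets $[\ ]$ stand for either $(\ )$ (Beurling case) or $\{\ \}$ (Roumieu case). When the quantifiers differ, those of the Roumieu case are put in parentheses.

\subsection{Banach function spaces}
Throughout, $E$ is a solid translation-invariant Banach function space of bounded type \cite[Section 2.1]{DNV}. We use only the following properties. The Banach space $E$ is continuously included in $L^1_{\mathrm{loc}}(\R^n)$ and contains the indicator functions of bounded measurable sets. If $f\in E$ and $g$ is measurable with $|g|\le|f|$, then $g\in E$ and $\|g\|_E\le\|f\|_E$. All translations act on $E$ with norm at most a constant $C_0$. The spaces $L^p$, $1\le p\le\infty$, are examples.

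\begin{lemma}\label{l:norms}
Let $E$ and $F$ be two such spaces. If $f\in C^\infty(\R^n)$ and $D^\kappa f\in E$ for all $\kappa$, then $f\in\S(\R^n)$ and
\[
\|D^\kappa f\|_F\le C\max_{|\kappa'|\le3n+2}\|D^{\kappa+\kappa'}f\|_E,\qquad\kappa\in\N^{2n},
\]
where $C$ depends only on $E$ and $F$.
\end{lemma}

\begin{proof}
Cutting $\R^n$ into unit cubes gives
\[
\|g\|_{L^1}\le C\|(1+|x|)^{n+1}g\|_E,\qquad \|g\|_F\le C\|(1+|x|)^{n+1}g\|_{L^\infty}.
\]
By the first inequality every $D^\kappa f$ is integrable, so $f\in\S(\R^n)$. Integrating from each $x_i$ to infinity, away from the origin, we get $\|x^\alpha f^{(\beta)}\|_{L^\infty}\le\|x^\alpha\partial_1\cdots\partial_nf^{(\beta)}\|_{L^1}$. The three inequalities together give the claim.
\end{proof}

\subsection{Array systems}
An \emph{array} is a family $M=(M_\kappa)_{\kappa\in\N^{2n}}$ of positive numbers. We let $E_M$ be the Banach space of all smooth $f$ with
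\[
\|f\|_{E,M}=\sup_\kappa\frac{\|D^\kappa f\|_E}{M_\kappa}<\infty .
\]
An \emph{array system} is a family $\M=\{M^\lambda\mid\lambda>0\}$ of arrays that is non-decreasing in $\lambda$. It defines
\[
E_{(\M)}=\varprojlim_{\lambda\to0^+}E_{M^\lambda},\qquad E_{\{\M\}}=\varinjlim_{\lambda\to\infty}E_{M^\lambda}.
\]
These are a Fr\'echet space and an $(LB)$-space, and by Lemma \ref{l:norms} both are continuously included in $\S(\R^n)$. We need two conditions on $\M$:
\begin{itemize}
\item[{$[\cL]$}] $\forall R>0\ \forall\lambda\,\exists\mu\ (\forall\mu\,\exists\lambda)\ \exists C\ \forall\kappa:\ R^{|\kappa|}M^\mu_\kappa\le CM^\lambda_\kappa$.
\item[{$[\cD]$}] $\forall\lambda\,\exists\mu\ (\forall\mu\,\exists\lambda)\ \exists C\ \forall\kappa\ \forall j:\ M^\mu_{\kappa+e_j}\le C^{1+|\kappa|}M^\lambda_\kappa$.
\end{itemize}
The system $\M_M=\{(\lambda^{|\kappa|}M_\kappa)_\kappa\mid\lambda>0\}$ generated by an array $M$ always satisfies $[\cL]$, and it satisfies $[\cD]$ if $M$ is derivation closed. We have $\S_{\{M\},p}=(L^p)_{\{\M_M\}}$. For two systems, whose entries we allow here to vanish, $\M\,[\subseteq]\,\NN$ means
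\[
\forall\lambda\,\exists\mu\ (\forall\mu\,\exists\lambda)\ \exists C\ \forall\kappa:\ M^\mu_\kappa\le CN^\lambda_\kappa .
\]

\subsection{Heisenberg paths}
Heisenberg paths, or simply \emph{paths}, were defined in \eqref{eq:path}. We write $Y_k=(X_k,\Xi_k)$, so that \eqref{eq:gamma} reads $\gamma_\kappa=\sup_kY_k^\kappa e^{-2^k}$.

\begin{lemma}\label{l:paths}
Every path satisfies $X_{k,i}\Xi_{k,i}\ge2^k$. The set of paths is convex in the coordinates $\log Y_{k,j}$.
\end{lemma}

\begin{proof}
By \eqref{eq:path}, $X_{k+1,i}\Xi_{k+1,i}\ge X_{k,i}\Xi_{k,i}+2^k$, which gives the first claim. The second follows from H\"older's inequality $(x+\ell)^\theta(x'+\ell')^{1-\theta}\ge x^\theta x'^{1-\theta}+\ell^\theta\ell'^{1-\theta}$, $0<\theta<1$.
\end{proof}

\begin{definition}
Put $\|\gamma\|_M=\sup_\kappa\gamma_\kappa/M_\kappa$. A path $\gamma$ is \emph{$[\M]$-admissible} if $\|\gamma\|_{M^\lambda}<\infty$ for all (for some) $\lambda>0$. The \emph{regularization} of $\M$ is the system $\M^\flat=\{M^{\lambda,\flat}\mid\lambda>0\}$, where
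\[
M^{\lambda,\flat}_\kappa=\sup\Big\{\frac{\gamma_\kappa}{\|\gamma\|_{M^\lambda}}\ \Big|\ \gamma\text{ is $[\M]$-admissible}\Big\},\qquad\sup\emptyset=0 .
\]
\end{definition}

Thus $M^{\lambda,\flat}\le M^\lambda$, and $\M^\flat$ does not depend on $E$. In the Roumieu case $M^{\lambda,\flat}$ is the array $(M^\lambda)^\flat$ from the introduction.

\section{Statement of the main results}\label{s:main}

The first two theorems say that functions and paths produce the same arrays, up to geometric factors. In both, $H\ge1$ is a constant that depends only on $n$ and $E$.

\begin{theorem}\label{t:realize}
Let $\gamma$ be a path with $\gamma_\kappa<\infty$ for all $\kappa$, and let $\bk\in\N^{2n}$. There is $f=f_1\otimes\dots\otimes f_n\in\S(\R^n)$ such that
\[
\|D^\kappa f\|_E\le H^{1+|\kappa|}\gamma_\kappa\quad\text{for all }\kappa,\qquad \gamma_{\bk}\le H^{1+|\bk|}\|D^{\bk}f\|_E .
\]
\end{theorem}

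\begin{theorem}\label{t:extract}
Let $q=0$ if $E=L^2$ and $q=6n+4$ otherwise. For every $f\in\S(\R^n)\setminus\{0\}$ and $\bk\in\N^{2n}$ there are a path $\gamma$ and $c>0$ such that
\[
c\gamma_\kappa\le H^{1+|\kappa|}\max_{|\kappa'|\le q}\|D^{\kappa+\kappa'}f\|_E\quad\text{for all }\kappa,\qquad \|D^{\bk}f\|_E\le H^{1+|\bk|}c\gamma_{\bk}.
\]
\end{theorem}

They lead to the solution of the inclusion problem and of the non-triviality problem.

\begin{theorem}\label{t:inclusion}
Let $\M$ and $\NN$ be array systems satisfying $[\cL]$. Suppose that $E=L^2$ or that $\M$ satisfies $[\cD]$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\M^\flat\,[\subseteq]\,\NN$.
\item[(ii)] $E_{[\M]}\subseteq E_{[\NN]}$ as sets.
\item[(iii)] $E_{[\M]}\subseteq E_{[\NN]}$ continuously.
\end{itemize}
The implications {\rm(ii)} $\Leftrightarrow$ {\rm(iii)} $\Rightarrow$ {\rm(i)} hold for every $E$, without $[\cD]$.
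\end{theorem}

\begin{theorem}\label{t:nontrivial}
Let $\M$ satisfy $[\cL]$. Suppose that $E=L^2$ or that $\M$ satisfies $[\cD]$. Then the following are equivalent:
\begin{itemize}
\item[(i)] There is an $[\M]$-admissible path.
\item[(ii)] $E_{[\M]}$ contains a non-zero tensor product of functions of one variable.
\item[(iii)] $E_{[\M]}\ne\{0\}$.
\end{itemize}
\end{theorem}

Theorem \ref{t:intro1} is the Roumieu case of these two results for $\M_M$ and $\M_N$. We can also describe which arrays are attained by a single function. Call $M$ and $N$ \emph{equivalent} if $M\preceq N\preceq M$.

\begin{theorem}\label{t:moments}
An array is equivalent to $(\|D^\kappa f\|_{L^2})_\kappa$ for some $f\in\S(\R^n)$ if and only if it is equivalent to the upper envelope of a family of arrays $c\gamma$, with $c>0$ and $\gamma$ a path.
\end{theorem}

\begin{remark}
In terms of the associated function $\omega_M(y)=\sup_\kappa\log(y^\kappa/M_\kappa)$ we have $\log\|\gamma\|_M=\sup_k(\omega_M(Y_k)-2^k)$. For a product array $A_\alpha M_\beta$, condition (i) of Theorem \ref{t:nontrivial} thus asks for a path with
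\[
\sup_k\big(\omega_A(X_k/h)+\omega_M(\Xi_k/h)-2^k\big)<\infty\qquad\text{for all (for some) }h>0 .
\]
Two classical conditions are visible in \eqref{eq:path}. If $n=1$ and $X_k$ stays bounded, then $\sum_k2^k/\Xi_k<\infty$, which is the Denjoy-Carleman condition. If $X_k=O(2^{ks})$ and $\Xi_k=O(2^{kr})$, then $r+s\ge1$, which is the condition of Gelfand and Shilov.
\end{remark}

We close this section with a comparison to earlier work.

\begin{remark}\label{r:comparison}
The systems $(A^\lambda_\alpha M^\lambda_\beta)$ give the spaces of \cite{DNV} whose decay is defined by a weight sequence system, and the systems $(M^\lambda_{\alpha+\beta})$ give those of \cite{BJOS1,BJOS2}. The criterion in those papers is a direct comparison of the defining weights. This fails in general, even for non-trivial spaces defined by log-convex sequences of Gevrey growth. For $n=2$ take
\[
A_\alpha=\max\{\alpha_1!^{3/4}\alpha_2!^{1/4},\ \alpha_1!^{1/4}\alpha_2!^{3/4}\},\qquad M_\beta=\beta!^{1/2}.
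\]
By Theorem \ref{t:intro2}, the Roumieu space defined by $A_\alpha M_\beta$ equals $\S^{1/2}_{1/2}(\R^2)$, although $A_{(j,0)}=j!^{3/4}$.

For isotropic sequences that meet its regularity assumptions, \cite{Neyt} gives a non-triviality criterion in closed form. Theorem \ref{t:nontrivial} is phrased in terms of paths, but it applies to all arrays.

Two cases lie outside our results. For $E\ne L^2$ and systems without $[\cD]$ we prove only that condition (i) of Theorem \ref{t:inclusion} is necessary. Also, decay weights that do not come from sequences, which are allowed in \cite{DNV}, are not treated.
\end{remark}

\section{Proofs of the main results}\label{s:proofs}

In Subsections \ref{ss:realize} and \ref{ss:extract} the constants $C$ and the implied constants depend at most on $n$ and $E$, unless stated otherwise.

\subsection{Proof of Theorem \ref{t:realize}}\label{ss:realize}
We first construct a function that obeys the upper bounds.

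\begin{lemma}\label{l:window}
Let $\gamma$ be a path with $\gamma_\kappa<\infty$ for all $\kappa$. There is a tensor product $g\in\S(\R^n)$ with $\|g\|_E=1$ and $\|D^\kappa g\|_E\le C^{1+|\kappa|}\gamma_\kappa$ for all $\kappa$.
\end{lemma}

\begin{proof}
For an integer $m\ge1$ let $K_m$ be the multiple of $(\sin u/u)^{2m}$ with integral $1$. Its spectrum lies in $[-2m,2m]$. Since $\int(\sin u/u)^{2m}du\ge2(\sin1)^{2m}\ge2^{1-m}$, we have
\[
\int_{|u|>B}K_m(u)\,du\le(2/B)^m,\qquad B\ge1 .
\]
Put $m_k=2^{k+3}$, $\ell_{k,i}=X_{k+1,i}-X_{k,i}$, $R_{k,i}=X_{k+1,i}+X_{k,i}$, and
\[
\phi_{k,i}(x)=\int_\R1_{[-R_{k,i},R_{k,i}]}(x-\ell_{k,i}u/6)K_{m_k}(u)\,du .
\]
Then $0\le\phi_{k,i}\le1$, and
\begin{equation}\label{eq:cutoff}
\begin{aligned}
1-\phi_{k,i}(x)&\le e^{-m_k}&&\text{if }|x|\le2X_{k,i},\\
\phi_{k,i}(x)&\le e^{-m_k}(2X_{k+1,i}/|x|)^{m_k}&&\text{if }|x|\ge2X_{k+1,i}.
\end{aligned}
\end{equation}
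For the second line we used that $(|x|-R_{k,i})/\ell_{k,i}\ge|x|/(2X_{k+1,i})$ in that range. By \eqref{eq:path}, the spectrum of $\phi_{k,i}$ lies in $|\xi|\le12m_k/\ell_{k,i}\le96(\Xi_{k+1,i}-\Xi_{k,i})$.

Let $\phi_k=\phi_{k,1}\otimes\dots\otimes\phi_{k,n}$ and $g_k=\phi_0\cdots\phi_{k-1}$. The spectrum of $g_k$ lies in the box $|\xi_i|\le96\,\Xi_{k,i}$, and $g_k$ decreases to a tensor product $g$.

Let $Q=\prod_i[-R_{0,i},R_{0,i}]$. We have $\phi_{0,i}\ge1/3$ on $[-R_{0,i},R_{0,i}]$, so $g\ge C^{-1}1_Q$ by \eqref{eq:cutoff}. Also $\phi_{0,i}(x)\le\min\{1,(2R_{0,i}/|x|)^8\}$. Hence $\phi_0$ is dominated by a series of translates of $1_Q$ whose coefficients have sum at most $C$. It follows that
\begin{equation}\label{eq:lower}
0<\|\phi_0\|_E\le C\|g\|_E .
\end{equation}

Fix $\kappa=(\alpha,\beta)$, and let $k_1\ge2$ be minimal with $2^{k_1}\ge|\kappa|$. For $k\ge k_1$ and $\alpha'\le\alpha$, we get from $g_k\le\phi_0\phi_{k-1}$ and \eqref{eq:cutoff} that
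\begin{equation}\label{eq:pieces}
|x^{\alpha'}g_k|\le(2X_k)^{\alpha'}\phi_0,\qquad|x^{\alpha'}(g_k-g_{k+1})|\le ne^{-2^{k+2}}(2X_k)^{\alpha'}\phi_0 .
\end{equation}
In the second estimate, the small factor comes from $1-\phi_k$ inside the box $|x_i|\le2X_{k,i}$ and from $\phi_{k-1}$ outside it.

Let $\psi\in E$ be bounded with spectrum in a box $|\xi_i|\le\Omega_i$. The interpolation formula behind Bernstein's inequality \cite[Chapter 11]{Boas} writes $\partial_i\psi$ as a series of translates of $\psi$ whose coefficients have absolute sum $\Omega_i$. Iterating it gives $\|\psi^{(\beta)}\|_E\le C_0\Omega^\beta\|\psi\|_E$. We combine this with the identity
\[
x^\alpha\psi^{(\beta)}=\sum_{\delta\le\alpha,\ \delta\le\beta}(-1)^{|\delta|}\binom\beta\delta\frac{\alpha!}{(\alpha-\delta)!}\,\partial^{\beta-\delta}(x^{\alpha-\delta}\psi),
\]
with \eqref{eq:pieces}, and with $\alpha_i\le2^k\le X_{k,i}\Xi_{k,i}$. This yields
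\begin{align*}
\|D^\kappa g_{k_1}\|_E&\le C^{1+|\kappa|}Y_{k_1}^\kappa\|\phi_0\|_E\le C^{1+|\kappa|}e^{2^{k_1}}\gamma_\kappa\|\phi_0\|_E,\\
\|D^\kappa(g_k-g_{k+1})\|_E&\le C^{1+|\kappa|}e^{-2^{k+2}}Y_{k+1}^\kappa\|\phi_0\|_E\le C^{1+|\kappa|}e^{-2^{k+1}}\gamma_\kappa\|\phi_0\|_E .
\end{align*}
Since $2^{k_1}\le4+2|\kappa|$, summing over $k\ge k_1$ gives $\|D^\kappa g\|_E\le C^{1+|\kappa|}\gamma_\kappa\|\phi_0\|_E$. The same estimates for $E=L^\infty$ show that $g\in\S(\R^n)$. By \eqref{eq:lower}, the function $g/\|g\|_E$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:realize}]
Take $g$ from Lemma \ref{l:window} and choose $k$ with $Y_k^{\bk}e^{-2^k}\ge\gamma_{\bk}/2$. For $(u,\eta)$ in the box $0\le(u,\eta)\le Y_k$ let $f(x)=e^{-2^k}e^{\ii\eta\cdot x}g(x-u)$. Then $|D^\kappa f|$ is a translate of $e^{-2^k}|P_\kappa(u,\eta)|$, where
\[
P_\kappa(u,\eta)=(x+u)^\alpha(\partial+\ii\eta)^\beta g .
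\]
As the path is increasing, $e^{-2^k}Y_k^{\kappa-\kappa'}\gamma_{\kappa'}\le\gamma_\kappa$ for $\kappa'\le\kappa$. Expanding $P_\kappa$ therefore gives the upper bounds, for every $(u,\eta)$ in the box.

The function $P_{\bk}$ is an $E$-valued polynomial in $(u,\eta)$, of degree $\bk_j$ in the $j$th variable, and its top coefficient has norm $1$. Take its difference of order $\bk_j$ with step $Y_{k,j}/\bk_j$ in each variable with $\bk_j>0$. The result has norm at least $e^{-|\bk|}Y_k^{\bk}$. It is also a combination of values of $P_{\bk}$ on the box, with coefficients of absolute sum $2^{|\bk|}$. So $\|P_{\bk}(u,\eta)\|_E\ge(2e)^{-|\bk|}Y_k^{\bk}$ at some point of the box, and the corresponding $f$ satisfies the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{t:extract}}\label{ss:extract}
The proof takes several steps. We begin by expressing all the norms $\|D^\kappa f\|_{L^2}$ through one entire function. For $\varepsilon\in\{0,1\}$, $a,b\in\N$, and $y\in\R$, put
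\[
W^\varepsilon_{a,b}(y)=\Big|\Gamma\Big(\frac{z+\varepsilon}2\Big)z(z+1)\cdots(z+b-1)\Big|,\qquad z=\tfrac12+a-b+\ii y .
\]
We say that $f$ has \emph{parity} $\varepsilon\in\{0,1\}^n$ if it is even in $x_i$ when $\varepsilon_i=0$ and odd in $x_i$ when $\varepsilon_i=1$. We write $W^\varepsilon_\kappa(y)=\prod_iW^{\varepsilon_i}_{\alpha_i,\beta_i}(y_i)$ and $\mathbf1=(1,\dots,1)$.

\begin{lemma}\label{l:mellin}
Let $f\in\S(\R^n)$ have parity $\varepsilon$. There is an entire function $Z$ on $\C^n$ such that
\[
\pi^n\|D^\kappa f\|_{L^2}^2=\int_{\R^n}|Z(\tfrac12\mathbf1+\alpha-\beta+\ii y)|^2\,W^\varepsilon_\kappa(y)^2\,dy,\qquad\kappa\in\N^{2n}.
\]
For every $R>0$, the quotient $\log|Z(z)|/(1+|z|)$ is bounded above on the tube $|\operatorname{Re}z|\le R$.
\end{lemma}

\begin{proof}
Let $F(z)=\int_{(0,\infty)^n}f(x)x^{z-\mathbf1}dx$ and $Z(z)=F(z)/\prod_i\Gamma((z_i+\varepsilon_i)/2)$ for $\operatorname{Re}z_i>0$. Write $f=x^\varepsilon f_0$, where $f_0\in\S(\R^n)$ is even in each variable. The operator $T=\prod_i(-\partial_i/(2x_i))$, which acts by differentiating and then dividing, preserves the class of such functions. Integration by parts gives, for every $l\in\N$,
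\[
Z(z)=\prod_i\Gamma\Big(\frac{z_i+\varepsilon_i}2+l\Big)^{-1}\int_{(0,\infty)^n}(T^lf_0)(x)\,x^{z+\varepsilon+(2l-1)\mathbf1}dx .
\]
This continues $Z$ to $\operatorname{Re}z_i>-2l$, and Stirling's formula gives the growth estimate.

By integration by parts and analytic continuation, the Mellin transform of $D^\kappa f$ at $\frac12\mathbf1+\ii y$ equals $(-1)^{|\beta|}F(z)\prod_iz_i\cdots(z_i+\beta_i-1)$, where $z=\frac12\mathbf1+\alpha-\beta+\ii y$. Now apply Plancherel's theorem for the Mellin transform, noting that $|D^\kappa f|$ is even in each variable.
\end{proof}

\begin{lemma}\label{l:stirling}
Uniformly in $\varepsilon\in\{0,1\}$, $a,b\in\N$, and $y\in\R$,
\begin{multline*}
\log W^\varepsilon_{a,b}(y)=\frac{a+b}2\log(1+a+b+|y|)-\frac\pi4|y|\\
+\Big(\frac\varepsilon2-\frac14\Big)\log(1+|y|)+O(1+a+b).
\end{multline*}
\end{lemma}

\begin{proof}
Let $p=a+b+2$ and $z_m=\frac12+m+\ii y$. For $|m|\le p$ we have
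\[
\frac{|m+1/2|}{2(p+1)}\le\frac{|z_m|}{p+|y|}\le2 ,
\]
and the product of the left-hand sides over all $|m|\le p$ is at least $C^{-p}$. Hence $\sum_{m\in J}\log|z_m|=\#J\,\log(p+|y|)+O(p)$ for every set $J$ of integers in $[-p,p]$.

Write $a-b+\varepsilon=2l+\varepsilon'$ with $l\in\Z$ and $\varepsilon'\in\{0,1\}$. The Gamma factor in $W^\varepsilon_{a,b}$ is $\Gamma(z_{\varepsilon'}/2+l)$. It equals $\Gamma(z_{\varepsilon'}/2)$ multiplied (if $l\ge0$) or divided (if $l<0$) by $|l|$ distinct factors $z_m/2$ with $|m|\le p$. Since $|\Gamma(z_{\varepsilon'}/2)|\asymp(1+|y|)^{\varepsilon'/2-1/4}e^{-\pi|y|/4}$, we obtain
\[
\log W^\varepsilon_{a,b}(y)=(b+l)\log(p+|y|)+\Big(\frac{\varepsilon'}2-\frac14\Big)\log(1+|y|)-\frac\pi4|y|+O(p).
\]
It remains to use $b+l=(a+b+\varepsilon-\varepsilon')/2$ and $\log(p+|y|)=\log(1+|y|)+O(p)$.
\end{proof}

The next two lemmas concern a single coordinate, and share the following data. Let $\bar a,\bar b\in\N$. Let $a,b,k:(0,1]\to\N$ and $S:(0,1]\to[1,\infty)$ be step functions with finitely many steps, such that $S$ is non-increasing and
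\begin{equation}\label{eq:data}
2^k+a+b+\bar a+\bar b\le S,\qquad\int_0^1(a-b)\,dt=\bar a-\bar b .
\end{equation}
Put $L=\int_0^1S\,dt$. Extend $a$ and $b$ to even functions on $[-1,1]$, and identify $t$ with the point $e^{\ii\pi t}$ of the unit circle. The conjugate function of $a-b$ is the odd function
\[
\tau(t)=\frac12\,\mathrm{p.v.}\!\int_0^1(a-b)(u)\Big(\cot\frac{\pi(t-u)}2+\cot\frac{\pi(t+u)}2\Big)du .
\]
For $j\in\N$ set
\[
I_j=(2^{-j-1},2^{-j}],\qquad w_j=2^{-j}\sup_{I_j}S,\qquad d_j=\int_0^{2^{-j}}(a-b)\,dt .
\]
As $S$ is non-increasing, $w_j\le4\int_{I_{j+1}}S\,dt$. Therefore
\begin{equation}\label{eq:wd}
\sum_jw_j\le4L,\qquad|d_j|\le L,\qquad|d_{j+1}-d_j|\le w_j/2 .
\end{equation}
Let $\tau^\circ$ be the odd function given by $\tau^\circ(t)=2d_j/(\pi t)$ for $t\in I_j$.

\begin{lemma}\label{l:conjugate}
We have $\int_0^1|\tau-\tau^\circ|\,dt\le CL$.
\end{lemma}

\begin{proof}
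Both $\tau$ and $\tau^\circ$ depend linearly on $a-b$. Let $\tau_m$ and $\tau_m^\circ$ be the contributions of $\sigma_m=(a-b)1_{I_m}$, and note that $|\sigma_m|\le2^mw_m$. The function $\tau^\circ_m$ equals $\frac2{\pi t}\int\sigma_m$ for $t>2^{-m-1}$ and vanishes for smaller $t>0$.

Over $0<t\le\min\{1,2^{1-m}\}$, the integral of $|\tau_m^\circ|$ is $O(w_m)$. So is that of $|\tau_m|$, by the Cauchy-Schwarz inequality and the $L^2$-boundedness of conjugation. For $2^{1-m}<t\le1$ and $u\in I_m$ we have $u<t/2$, whence
\[
\frac12\Big(\cot\frac{\pi(t-u)}2+\cot\frac{\pi(t+u)}2\Big)=\frac2{\pi t}+O\Big(1+\frac u{t^2}\Big).
\]
The error term has bounded integral over $2u<t\le1$. Thus $\int_0^1|\tau_m-\tau_m^\circ|\,dt\le Cw_m$, and we sum over $m$.
\end{proof}

The following lemma is the core of the argument. The constants $\pi/4$ in Lemma \ref{l:stirling} and $2/\pi$ in $\tau^\circ$ are both used exactly.

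\begin{lemma}\label{l:core}
For $\varepsilon\in\{0,1\}$ and $y\in\R$ let
\[
G(y)=\frac12\int_{-1}^1\log W^\varepsilon_{a(t),b(t)}(y+\tau(t))\,dt-\log W^\varepsilon_{\bar a,\bar b}(y).
\]
For every $y$ there is a path $(X_p,\Xi_p)_{p\in\N}$ in dimension one such that
\begin{equation}\label{eq:core}
\int_0^1\big(a\log X_{k(t)}+b\log\Xi_{k(t)}\big)dt-\bar a\log X_0-\bar b\log\Xi_0\le G(y)+CL,
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We first smooth the sequence $(w_j)$. Define
\[
v_j=\sum_m(4/5)^{|j-m|}w_m,\quad T_j=2^jv_j,\quad r_j=2^j(|d_j|+4v_j),\quad\theta_j=\frac{T_j}{r_j}\le\frac14 .
\]
Then $\sum_jv_j\le36L$, $|v_{j+1}-v_j|\le v_j/4$, and $S\le T_j$ on $I_j$. By \eqref{eq:wd}, $|r_{j+1}/(2r_j)-1|\le3\theta_j/2$. Hence
\[
\frac54\le\frac{r_{j+1}}{r_j}\le\frac{11}4,\qquad\delta_j:=\log\frac{r_{j+1}}{r_j}=\log2+O(\theta_j).
\]
Let $j_0$ be the least index with $2r_{j_0}\ge|y|$, and write $j^*=\max\{j,j_0\}$. Then
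\begin{equation}\label{eq:j0}
r_{j^*}\le r_j+2|y|,\qquad1+\bar a+\bar b+|y|\le3r_{j_0}.
\end{equation}
We compare both sides of \eqref{eq:core} with
\[
\Lambda=\sum_j\frac{\log r_{j^*}}2\int_{I_j}(a+b)\,dt-\frac{\bar a+\bar b}2\log r_{j_0}-\frac{\log2}2\sum_{j\ge j_0}|d_j| .
\]
All series below converge absolutely, since $a$ and $b$ are bounded and $\log r_j$ grows at most linearly in $j$.

\emph{Step 1: $G(y)\ge\Lambda-CL$.} We insert Lemma \ref{l:stirling} into the definition of $G$ and treat the terms one at a time. The error terms contribute $O(L)$. So do the terms with $\log(1+|y|)$, by Lemma \ref{l:conjugate} and the estimate
\[
\big|\log(1+|y+\tau|)-\log(1+|y|)\big|\le|\tau-\tau^\circ|+\log(1+L/|t|).
\]

Next we consider the linear terms. If $j<j_0$, then $|\tau^\circ|\le2r_j<|y|$ on $I_j$. Since $\frac12(|y+u|+|y-u|)=\max\{|y|,|u|\}$, Lemma \ref{l:conjugate} gives
\begin{align*}
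\frac\pi4\Big(\frac12\int_{-1}^1|y+\tau|\,dt-|y|\Big)&\le\frac\pi4\sum_{j\ge j_0}\int_{I_j}|\tau^\circ|\,dt+CL\\
&=\frac{\log2}2\sum_{j\ge j_0}|d_j|+CL .
\end{align*}

For the main terms, \eqref{eq:j0} gives $(\bar a+\bar b)\log(1+\bar a+\bar b+|y|)\le(\bar a+\bar b)\log r_{j_0}+CL$. Now let $t\in I_j$ and $\rho=a(t)+b(t)$. We have $\rho\log(U+V)\le\rho\log U+V$ whenever $U>\rho$ and $V\ge0$. Hence, for either sign,
\[
\rho\log(1+\rho+|y\pm\tau|)\ge\rho\log(T_j+|y\pm\tau^\circ|)-T_j-|\tau-\tau^\circ| .
\]
The last two terms have total integral $O(L)$. Write $t=2^{-j}u$ with $\frac12<u\le1$, and put $y'=2^{j+1}d_j/\pi$. Then $|y\pm\tau^\circ(t)|\ge|yu\pm y'|$, and $r_{j^*}\le4T_j+2|y'|+2|y|$ by \eqref{eq:j0}. Consequently,
\[
\log\frac{r_{j^*}}{T_j+|y\pm\tau^\circ(t)|}\le\log\Big(4+\frac{2|y|+2|y'|}{|yu\pm y'|}\Big),
\]
where the fraction is read as $0$ if $y=y'=0$. The integral of the right-hand side over $\frac12<u\le1$ is bounded by an absolute constant. Indeed, the fraction is bounded if $|y'|\ge2|y|$, and otherwise it is at most $6/|u\pm y'/y|$. As $\rho\le T_j$, we may replace $T_j+|y\pm\tau^\circ|$ by $r_{j^*}$ at a cost of $O(v_j)$ on $I_j$. Summing over $j$ completes Step 1.

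\emph{Step 2: construction of the path.} Let $x_0=\xi_0=r_0^{1/2}$ and
\[
(x_{j+1},\xi_{j+1})=
\begin{cases}
(x_je^{\theta_j\delta_j},\ \xi_je^{(1-\theta_j)\delta_j})&\text{if }d_{j+1}\ge0,\\
(x_je^{(1-\theta_j)\delta_j},\ \xi_je^{\theta_j\delta_j})&\text{if }d_{j+1}<0 .
\end{cases}
\]
Then $x_j\xi_j=r_j$, and there is an absolute constant $c_0>0$ with
\[
(x_{j+1}-x_j)(\xi_{j+1}-\xi_j)\ge r_j\theta_j(1-\theta_j)\delta_j^2\ge c_0T_j .
\]
Set $(X_0,\Xi_0)=(x_{j_0},\xi_{j_0})$. For $p\in\N$, let $j=j(p)$ be the least index with $T_j\ge2^p$, and put
\[
(X_{p+1}-X_p,\ \Xi_{p+1}-\Xi_p)=\Big(\frac{2^p}{c_0T_j}\Big)^{1/2}(x_{j+1}-x_j,\ \xi_{j+1}-\xi_j).
\]
Since $r_{j_0}\ge1$, this is a path. For fixed $j$, the factors $(2^p/T_j)^{1/2}$ with $j(p)=j$ have bounded sum. If $t\in I_j$, then $2^{k(t)}\le T_j$, so $j(p)\le j$ for all $p\le k(t)$. It follows that
\begin{equation}\label{eq:position}
X_{k(t)}\le x_{j_0}+Cx_{j+1}\le C'x_{j^*},\qquad\Xi_{k(t)}\le C'\xi_{j^*},\qquad t\in I_j .
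\end{equation}

\emph{Step 3: the left-hand side of \eqref{eq:core} is at most $\Lambda+CL$.} Write $\log x_j=\frac12\log r_j+\eta_j$ and $\log\xi_j=\frac12\log r_j-\eta_j$. By \eqref{eq:position} and the identity in \eqref{eq:data}, the left-hand side of \eqref{eq:core} is bounded by $CL$, plus the first two terms of $\Lambda$, plus
\begin{align*}
\sum_j(\eta_{j^*}-\eta_{j_0})\int_{I_j}(a-b)\,dt&=\sum_{m\ge j_0}(\eta_{m+1}-\eta_m)d_{m+1}\\
&=-\sum_{m\ge j_0}\Big(\frac12-\theta_m\Big)\delta_m|d_{m+1}| .
\end{align*}
We have $(\frac12-\theta_m)\delta_m=\frac12\log2+O(\theta_m)$ and $\theta_m|d_{m+1}|\le\theta_m2^{-m}r_m=v_m$. Since also $|d_{j_0}|\le L$, the last expression equals $-\frac{\log2}2\sum_{j\ge j_0}|d_j|+O(L)$. Together with Step 1, this proves \eqref{eq:core}.
\end{proof}

We return to $n$ variables. Fix $\bk=(\bar\alpha,\bar\beta)$ and a non-zero $f\in\S(\R^n)$ that has a parity $\varepsilon$. The numbers $m_\kappa=\|D^\kappa f\|_{L^2}$ are all positive. Let $C_1=nC$, with $C$ from Lemma \ref{l:core}. For a path $\gamma$ define
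\[
h_{k,\kappa}(\gamma)=\log\frac{m_{\bk}\,Y_k^\kappa}{m_\kappa\,Y_0^{\bk}}-C_1(2^k+|\kappa|+|\bk|),\qquad(k,\kappa)\in\N\times\N^{2n}.
\]

\begin{proposition}\label{p:average}
For every finitely supported probability measure $\nu$ on $\N\times\N^{2n}$ there is a path $\gamma$ with $\int h_{k,\kappa}(\gamma)\,d\nu\le0$.
\end{proposition}

\begin{proof}
Replacing $(X_{k,i},\Xi_{k,i})_k$ by $(e^sX_{k,i},e^{-s}\Xi_{k,i})_k$, $s\in\R$, turns a path into a path. It changes the integral by $s\,(\int(\alpha_i-\beta_i)\,d\nu-\bar\alpha_i+\bar\beta_i)$. The claim is therefore trivial unless
\begin{equation}\label{eq:balance}
\int(\alpha-\beta)\,d\nu=\bar\alpha-\bar\beta ,
\end{equation}
which we now assume. Realize $\nu$ as the distribution of a step function $(k(t),\kappa(t))$ on $(0,1]$, with the steps ordered so that $S(t)=2^{k(t)}+|\kappa(t)|+|\bk|$ is non-increasing. Then \eqref{eq:data} holds in each coordinate, with the same $S$. Let $\tau_i$ and $G_i$ be the corresponding functions $\tau$ and $G$, and extend $\kappa(t)$ evenly.

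Let $z$ be the $\C^n$-valued holomorphic function on the unit disc whose real part is the Poisson integral of $\frac12\mathbf1+\alpha(t)-\beta(t)$, and with $\operatorname{Im}z(0)=0$. Its real part is bounded, it belongs to the Hardy space $H^2$, and its imaginary part has boundary values $\tau=(\tau_1,\dots,\tau_n)$. By \eqref{eq:balance}, $z(0)=\frac12\mathbf1+\bar\alpha-\bar\beta$.

Take $Z$ from Lemma \ref{l:mellin}. For $y\in\R^n$, the function $\log|Z(z(\cdot)+\ii y)|$ is subharmonic and is bounded above by a multiple of $1+|z(\cdot)|$. The radial maximal function of $z$ is integrable, so Fatou's lemma gives
\begin{equation}\label{eq:submean}
\log|Z(z(0)+\ii y)|\le\frac12\int_{-1}^1\log|Z(z(e^{\ii\pi t})+\ii y)|\,dt .
\end{equation}
By Lemma \ref{l:mellin}, the functions
\begin{align*}
\Phi(y)&=\pi^{-n/2}m_{\bk}^{-1}\,|Z(z(0)+\ii y)|\,W^\varepsilon_{\bk}(y),\\
\Phi_t(y)&=\pi^{-n/2}m_{\kappa(t)}^{-1}\,|Z(z(e^{\ii\pi t})+\ii y)|\,W^\varepsilon_{\kappa(t)}(y+\tau(t))
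\end{align*}
are unit vectors in $L^2(\R^n)$, the latter for almost every $t$. Their geometric mean $\Psi(y)=\exp(\frac12\int_{-1}^1\log\Phi_t(y)\,dt)$ satisfies $\int\Psi^2dy\le1$ by Jensen's inequality. Hence there is $y\in\R^n$ with $\Phi(y)>0$ and $\Psi(y)\le\Phi(y)$. On the other hand, \eqref{eq:submean} says that
\[
\log\Phi(y)+\log m_{\bk}+\sum_iG_i(y_i)\le\log\Psi(y)+\int\log m_\kappa\,d\nu .
\]
For our choice of $y$ we conclude that
\[
\log m_{\bk}+\sum_iG_i(y_i)\le\int\log m_\kappa\,d\nu .
\]
Apply Lemma \ref{l:core} in the $i$th coordinate at the point $y_i$. The $n$ resulting paths are the coordinates of a path $\gamma$ in dimension $n$. Adding up the inequalities \eqref{eq:core} gives $\int h_{k,\kappa}(\gamma)\,d\nu\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:extract}]
Suppose first that $E=L^2$ and that $f$ has a parity. The functions $h_{k,\kappa}$ are affine in the coordinates $\log Y_{k,j}$, in which the paths form a convex set (Lemma \ref{l:paths}). For a finite set $J\subseteq\N\times\N^{2n}$, the vectors $(h_{k,\kappa}(\gamma))_{(k,\kappa)\in J}$ thus form a convex subset of $\R^J$. If this set missed $(-\infty,1]^J$, a separating functional would give a probability measure $\nu$ on $J$ with $\int h_{k,\kappa}(\gamma)\,d\nu\ge1$ for all $\gamma$, contrary to Proposition \ref{p:average}. So any finite number of the inequalities $h_{k,\kappa}(\gamma)\le1$ can be satisfied at once.

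The inequality $h_{0,2\bk}\le1$ bounds $Y_0^{\bk}$ from above. The inequalities $h_{k,e_j}\le1$ then bound the coordinates of $Y_k$ from above, and $X_{k,i}\Xi_{k,i}\ge1$ bounds them from below. A diagonal argument yields a single path with $h_{k,\kappa}\le1$ for all $k$ and $\kappa$. With $c=e^{-C_1|\bk|}m_{\bk}/Y_0^{\bk}$, this means that
\[
cY_k^\kappa e^{-C_12^k}\le e^{1+C_1|\kappa|}m_\kappa .
\]
To remove the factor $C_1$ on the left, fix the least $l\in\N$ with $2^l\ge C_1$. Put $Y'_k=2^kY_0$ for $k\le l$ and $Y'_k=2^lY_{k-l}$ for $k\ge l$. This is a path $\gamma'$ with $Y'_0=Y_0$, and
\[
\gamma'_\kappa\le e^{2^l}2^{l|\kappa|}\sup_kY_k^\kappa e^{-C_12^k}.
\]
Renaming $\gamma'$ as $\gamma$, we have found a path and $c>0$ with
\begin{equation}\label{eq:L2}
c\gamma_\kappa\le C^{1+|\kappa|}\|D^\kappa f\|_{L^2}\quad\text{for all }\kappa,\qquad\|D^{\bk}f\|_{L^2}\le C^{1+|\bk|}cY_0^{\bk}.
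\end{equation}

A general $f$ is the sum of its $2^n$ parity components $f_\varepsilon$, and $\|D^\kappa f\|_{L^2}^2=\sum_\varepsilon\|D^\kappa f_\varepsilon\|_{L^2}^2$. Using the component that contributes most at $\bk$, we obtain \eqref{eq:L2} for $f$. Since $Y_0^{\bk}\le e\gamma_{\bk}$, this proves the theorem for $E=L^2$.

For general $E$, Lemma \ref{l:norms} provides $\kappa'$ with $|\kappa'|\le3n+2$ and $\|D^{\bk}f\|_E\le C\|D^{\bk+\kappa'}f\|_{L^2}$. Apply \eqref{eq:L2} with $\bk+\kappa'$ in place of $\bk$, and put $c'=cY_0^{\kappa'}$. Then $\|D^{\bk}f\|_E\le C^{1+|\bk|}c'\gamma_{\bk}$ and
\[
c'\gamma_\kappa\le c\gamma_{\kappa+\kappa'}\le C^{1+|\kappa|}\|D^{\kappa+\kappa'}f\|_{L^2}.
\]
A second application of Lemma \ref{l:norms} finishes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{t:inclusion}, \ref{t:nontrivial}, and \ref{t:moments}}
We let $H$ be a constant that works in both Theorem \ref{t:realize} and Theorem \ref{t:extract}.

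\begin{proof}[Proof of Theorem \ref{t:inclusion}]
Both spaces are continuously included in $\S(\R^n)$, so (ii) and (iii) are equivalent by De Wilde's closed graph theorem.

(iii) $\Rightarrow$ (i): We use $[\cL]$ for both systems and, in the Roumieu case, Grothendieck's factorization theorem. They show that for every $\lambda$ there are $\mu$ and $C$ (for every $\mu$ there are $\lambda$ and $C$) such that
\[
\sup_\kappa\frac{H^{|\kappa|}\|D^\kappa f\|_E}{N^\lambda_\kappa}\le C\sup_\kappa\frac{\|D^\kappa f\|_E}{H^{|\kappa|}M^\mu_\kappa},\qquad f\in E_{[\M]} .
\]
Let $\gamma$ be $[\M]$-admissible and let $\bk\in\N^{2n}$. The function $f$ from Theorem \ref{t:realize} belongs to $E_{[\M]}$ by $[\cL]$. For this $f$ the inequality gives $\gamma_{\bk}\le CH^2\|\gamma\|_{M^\mu}N^\lambda_{\bk}$. Hence $M^{\mu,\flat}\le CH^2N^\lambda$.

(i) $\Rightarrow$ (iii): Let $f\in E_{[\M]}\setminus\{0\}$ and $\bk\in\N^{2n}$, and take $c$ and $\gamma$ from Theorem \ref{t:extract}. By $[\cL]$, and by $[\cD]$ if $q>0$, for every $\nu>0$ there are $\mu$ and $C$ (for every $\mu$ there are $\nu$ and $C$), independent of $f$ and $\bk$, such that
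\begin{equation}\label{eq:admissible}
c\|\gamma\|_{M^\nu}\le C\|f\|_{E,M^\mu}.
\end{equation}
In particular, $\gamma$ is $[\M]$-admissible. Whenever $\|f\|_{E,M^\mu}$ is finite, we get
\[
\|D^{\bk}f\|_E\le H^{1+|\bk|}c\gamma_{\bk}\le CH^{1+|\bk|}M^{\nu,\flat}_{\bk}\|f\|_{E,M^\mu}.
\]
Since $\bk$ is arbitrary, (iii) follows from (i) and $[\cL]$ for $\NN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nontrivial}]
Theorem \ref{t:realize} and $[\cL]$ give (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is trivial. The implication (iii) $\Rightarrow$ (i) is contained in \eqref{eq:admissible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:moments}]
Given $f\ne0$, take the arrays $c\gamma$ that Theorem \ref{t:extract} provides for the various $\bk$. Their upper envelope is equivalent to $(\|D^\kappa f\|_{L^2})_\kappa$.

Conversely, let the array $M$ be an upper envelope as in the statement. For each $\bk$, Theorem \ref{t:realize} yields $f_{\bk}$ with
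\[
\|D^\kappa f_{\bk}\|_{L^2}\le H^{1+|\kappa|}M_\kappa\quad\text{for all }\kappa,\qquad M_{\bk}\le2H^{1+|\bk|}\|D^{\bk}f_{\bk}\|_{L^2}.
\]
Let $f=\sum_{\bk}t_{\bk}2^{-|\bk|}f_{\bk}$, where the $t_{\bk}$ are independent and uniformly distributed on $[0,1]$. Then $\|D^\kappa f\|_{L^2}\le4^nH^{1+|\kappa|}M_\kappa$. Conditioning on all coefficients other than $t_\kappa$, we see that the event
\[
\|D^\kappa f\|_{L^2}\le4^{-n-1}4^{-|\kappa|}\|D^\kappa f_\kappa\|_{L^2}
\]
has probability at most $2\cdot4^{-n-1}2^{-|\kappa|}$. These bounds add up to $1/2$. So for some choice of the coefficients none of the events occurs, and then $(\|D^\kappa f\|_{L^2})_\kappa$ is equivalent to $M$.
\end{proof}

\subsection{Proof of Theorem \ref{t:intro2}}
The array $M^P$ is derivation closed, so Theorem \ref{t:intro1} applies. We show that there is no path $\gamma\preceq M^P$ if $P\cap\U=\emptyset$, and that otherwise $(h^{|\kappa|}M^P_\kappa)^\flat$ is equivalent to $M^{P\cap\U}$ for all large $h$. Constants may now depend on $P$ and $h$.

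Let $q_P(\kappa)=\max_{v\in P}v\cdot\kappa$. By Stirling's formula,
\begin{equation}\label{eq:MP}
\begin{aligned}
\log M^P_\kappa&=q_P(\kappa)\log(1+|\kappa|)+O(|\kappa|)\\
&=\sup_{t\ge1}\big(q_P(\kappa)\log t-t\big)+O(1+|\kappa|),
\end{aligned}
\end{equation}
and the supremum may be restricted to powers of $2$.

If $v\in P\cap\U$, then $Y_{k,j}=R\,2^{kv_j}$ defines a path, provided that $R$ is large in terms of $P$. It satisfies $\log\gamma_\kappa=(v\cdot\kappa)\log(1+|\kappa|)+O(1+|\kappa|)$, uniformly in $v$. Hence $M^{P\cap\U}\preceq(h^{|\kappa|}M^P_\kappa)^\flat$ for all large $h$.

Conversely, suppose that $c\gamma_\kappa\le h^{|\kappa|}M^P_\kappa$ for all $\kappa$. Taking $\kappa=0$ gives $c\le e$. Fix $k$, put $t=2^k+1-\log c\ge2^k$, and choose $l\ge k$ with $t\le2^l<2t$. The vector $y=\log Y_l$ satisfies
\[
y\cdot\kappa\le3t+q_P(\kappa)\log(1+|\kappa|)+C|\kappa|,\qquad\kappa\in\N^{2n}.
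\]
Let $\theta\in[0,\infty)^{2n}$ have coordinate sum $1$. Choose $\kappa$ by rounding $t\theta_j$ up when $y_j\ge0$ and down otherwise. This gives $y\cdot\theta\le q_P(\theta)\log t+C$. By the minimax theorem, there is $v=(s,r)\in P$ with $y_j\le v_j\log t+C$ for all $j$. Since $X_{l,i}\Xi_{l,i}\ge2^l\ge t$, we obtain
\[
(1-s_i-r_i)\log t\le2C,\qquad1\le i\le n .
\]
Letting $k\to\infty$ shows that $P\cap\U\ne\emptyset$. By Hoffman's theorem \cite{Hoffman}, the distance from a point to a non-empty polyhedron is at most a constant times the largest violation of its defining inequalities. So there is $v'\in P\cap\U$ with $|v-v'|\log t\le C'$. As $Y_k\le Y_l$, it follows that
\[
\log\big(cY_k^\kappa e^{-2^k}\big)\le1-t+q_{P\cap\U}(\kappa)\log t+C''|\kappa|,
\]
with $C''$ independent of $c$, $\gamma$, and $k$. By \eqref{eq:MP}, $(h^{|\kappa|}M^P_\kappa)^\flat\preceq M^{P\cap\U}$.

Finally, \eqref{eq:MP} applied along the multiples of a fixed $\kappa$ shows that $M^{P\cap\U}\preceq M^Q$ if and only if $q_{P\cap\U}\le q_Q$ on $\N^{2n}$. By homogeneity, continuity, and separation, this holds if and only if $P\cap\U\subseteq Q-[0,\infty)^{2n}$. \qed

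\end{document}
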